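\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,url}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Cut}{\operatorname{Cut}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Ib}{\overline I}
\newcommand{\A}{\mathcal A}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}
\title{Optimal maps that reach the cut locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study optimal transport for the squared distance on a closed Riemannian manifold, between densities bounded away from zero and infinity. We prove that the transport need not stay away from the cut locus, which answers a question of Kim and McCann. In fact, the stay-away property fails for an open and dense set of metrics near the round sphere, in every dimension $n\geq2$. Under structural assumptions satisfied by all nearly round spheres, we determine exactly which pairs of points can be joined by such a transport.
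\end{abstract}
\maketitle

\section{Introduction}

Suppose that two equal masses are distributed over a closed Riemannian manifold $M$, with densities $\rho_0$ and $\rho_1$ satisfying
\begin{equation}\label{bounds}
1/\Lambda\leq \rho_0,\rho_1\leq\Lambda,
\end{equation}
and that moving a unit of mass from $x$ to $y$ costs $c(x,y)=d(x,y)^2/2$. The cheapest way of moving $\rho_0$ onto $\rho_1$ is unique and is given by a map $T$ \cite{Mc}. The cost is singular on the set $\Cut$ of pairs $(x,y)$ such that $y$ lies in the cut locus of $x$. Almost every pair $(x,T(x))$ avoids this set \cite{CMS}, but the local theory of Monge--Amp\`ere type equations applies only where the graph of $T$ keeps a positive distance from it; see \cite{DF}. One says that $M$ has the \emph{stay-away property} if this distance has a positive lower bound depending only on $M$ and $\Lambda$; see \cite{KSW}.

When $M$ is the round sphere, the stay-away property is proved in \cite{DL}. Kim and McCann \cite{KM1} raised the question of whether it holds on other manifolds whose cost satisfies the strict condition (A3) of Ma, Trudinger and Wang \cite{MTW}. We show that the answer is negative, and we find the geometric feature that decides the matter. For $x_0,y_0\in M$ consider the excess
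\begin{equation}\label{excess}
D(z)=d(x_0,z)^2+d(z,y_0)^2-\tfrac12d(x_0,y_0)^2 .
\end{equation}
It is nonnegative and vanishes exactly at the midpoints of the minimizing geodesics from $x_0$ to $y_0$. We call the pair $(x_0,y_0)$ \emph{quartic} if there are $z_0\in M$ and $\kappa>0$ such that
\begin{equation}\label{quartic}
D(z)\geq\kappa\, d(z,z_0)^4\qquad\text{for all }z\in M.
\end{equation}
On every closed manifold, each quartic pair is joined by an optimal transport between densities satisfying \eqref{bounds} for some $\Lambda$, Theorem \ref{sufficient}. Under the assumptions of Section \ref{sec:regular}, which hold for all nearly round spheres, no other pair is, Theorem \ref{necessary}. Quartic pairs in $\Cut$ can be created by a small perturbation of any metric that has a minimizing geodesic with conjugate endpoints. These facts give our main result, Theorem \ref{main}. In particular, \emph{the stay-away property fails for an open and dense set of metrics on $S^2$, and for an open and dense set of nearly round metrics on $S^n$.} We do not know whether \eqref{quartic} remains necessary under the weak form of (A3) alone.

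The stay-away property has been established in several cases: for manifolds with a strict Ma--Trudinger--Wang condition whose cut locus contains no conjugate points \cite{LV}, for quotients of the round sphere such as $\mathbb{CP}^n$ \cite{KM2}, and for products of round spheres \cite{FKM2}. For nearly round spheres, the estimate in \cite{DG} needs a closeness to the round metric that depends on the densities; our result shows that this dependence cannot be removed. On these manifolds optimal maps are continuous \cite{FRV1,FRV2}, and they are smooth if the densities are smooth \cite{GY}. The recent preprints \cite{O1,O2} show that the weak form of (A3) implies convexity of the injectivity domains and H\"older continuity of $T$ and $T^{-1}$ under \eqref{bounds}. Thus our examples are homeomorphisms, and they nevertheless send a point to one of its conjugate points.

The necessity of \eqref{quartic} is proved with the scheme that Abedin, Guti\'errez and Tralli \cite{AGT} use for the parallel refractor, which goes back to Loeper \cite{Lo}. There, two supporting hyperboloids produce a curve of almost supporting ones, local supports are shown to be global, and the resulting inclusion of sets is tested against the measures. Here the two supports come from two almost minimizing geodesics with the \emph{same} endpoints. If their velocities are at distance $\sigma$, the chord between them enters the injectivity domain to depth $\sigma^2$. This happens at both endpoints, and a comparison of measures bounds the product of the two depths by the excess. This is the origin of the exponent $4$.

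The paper is arranged as follows. Section \ref{sec:prelim} contains the definitions and a normal form for the cost near a conjugate pair. The assumptions on the manifold are in Section \ref{sec:regular}. In Section \ref{sec:global} we prove a quantitative maximum principle that holds across the cut locus, and deduce that local supports are global. The main results are in Section \ref{sec:main}; the construction of the transport, Section \ref{sec:construction}, uses only Section \ref{sec:prelim}. In the Appendix we prove the existence of quartic cut pairs.

\section{Definitions and Preliminary Results}\label{sec:prelim}

Throughout, $M$ is a smooth, compact, connected Riemannian manifold without boundary, of dimension $n\geq2$. The letters $C$ and $\kappa$ denote positive constants that may change from line to line.

Let $I(x)\subset T_xM$ be the injectivity domain. Its closure $\Ib(x)$ consists of the vectors $p$ for which $\exp_x(tp)$, $0\le t\le1$, is minimizing. We write $\log_x$ for the inverse of $\exp_x|_{I(x)}$. We recall that $\partial I(x)$ and the cut locus of $x$ have measure zero, that $\Cut$ is closed, and that outside $\Cut$ the cost is smooth with invertible mixed Hessian. The cost is semiconcave in each variable, and for $p\in\Ib(x)$ and $y=\exp_xp$,
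\begin{equation}\label{super}
c(\exp_xX,y)\leq c(x,y)-\langle p,X\rangle+C|X|^2 .
\end{equation}
Also
\begin{equation}\label{mid}
c(x,y)\leq 2c(x,z)+2c(z,y),
\end{equation}
with equality exactly when $z$ is the midpoint of a minimizing geodesic from $x$ to $y$. In that case $(x,z),(z,y)\notin\Cut$.

\subsection{Potentials}

Given densities of equal mass satisfying \eqref{bounds}, Kantorovich duality provides Lipschitz functions $u,v$ with
\[
u(x)=\max_y\,\bigl(-v(y)-c(x,y)\bigr),\qquad v(y)=\max_x\,\bigl(-u(x)-c(x,y)\bigr),
\]
such that the optimal plan is supported in the zero set of
\[
\delta(x,y):=u(x)+v(y)+c(x,y)\geq0 .
\]
We say that $x$ and $y$ are \emph{partners} if $\delta(x,y)=0$. If $E$ is a compact set of sources, or of targets, and $E'$ is the set of all partners of points of $E$, then
\begin{equation}\label{mass}
\vol(E)\leq\Lambda^2\vol(E').
\end{equation}

\begin{Definition}
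A pair $(x_0,y_0)$ is attainable if it belongs to the support of the optimal plan between two densities satisfying \eqref{bounds} for some $\Lambda$. The manifold has the stay-away property if for each $\Lambda$ there is $\epsilon>0$ such that the supports of all optimal plans between densities satisfying \eqref{bounds} are at distance at least $\epsilon$ from $\Cut$.
\end{Definition}

\subsection{The Jacobian of the exponential map}

Fix $x\in M$, and let $\Jac(p)=|\det d_p\exp_x|$. For $p$ in a neighborhood of $\Ib(x)$, the function
\[
q\mapsto \tfrac14|q|^2+2c\bigl(\exp_x(q/2),\exp_xp\bigr)
\]
is smooth near $q=p$ and has a critical point there. Let $\A(p)$ be its Hessian at this point. Then $\A$ is smooth in $p$, and $\A\geq0$ on $\Ib(x)$ by \eqref{mid}.

\begin{Lemma}\label{index}
On $\Ib(x)$ we have $\kappa\Jac\leq\det\A\leq C\Jac$. If $0<\tau\leq1$ and $(1+\tau)p\in\Ib(x)$, then $\A(p)\geq\kappa\tau\,\mathrm{Id}$.
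\end{Lemma}

\begin{proof}
Differentiate in $p$ the equation saying that $q=p$ is critical. This gives $\A(p)=L(p)\circ d_p\exp_x$, where $-L(p)$ is the mixed Hessian of $2c(\exp_x(q/2),y)$ in $(q,y)$. Since $L$ is invertible on the compact set $\Ib(x)$, the first assertion follows.

Let $\mathcal I$ be the index form of the geodesic $\exp_x(tp)$ on $[0,1+\tau]$. It is nonnegative on fields vanishing at both ends. We have $\langle\A(p)X,X\rangle=\mathcal I(J,J)$, where $J$ is a Jacobi field on $[0,\frac12]$ and on $[\frac12,1]$, $J(0)=0$, $J(\frac12)=\frac12d_{p/2}\exp_x(X)$, and $J=0$ on $[1,1+\tau]$. Put $Y=J'(1^-)$, so that $|Y|\geq\kappa|X|$.

Let $W$ be the parallel extension of $-Y$ multiplied by the piecewise linear function equal to $0$ on $[0,\frac12]$, to $1$ at $t=1$, and to $0$ at $t=1+\tau$. Then $\mathcal I(J,W)=-|Y|^2$ and $\mathcal I(W,W)\leq C|Y|^2/\tau$. The inequality $\mathcal I(J+\epsilon W,J+\epsilon W)\geq0$ with $\epsilon=\tau/C$ gives $\mathcal I(J,J)\geq\tau|Y|^2/C$.
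\end{proof}

\subsection{A normal form for the cost}\label{sec:normal}

Suppose that $x_0$ and $y_0$ are joined by a single minimizing geodesic, with initial velocity $p_0$ and midpoint $z_0$. Let $k$ be the nullity of the Hessian of $D$ at $z_0$; it is the multiplicity of $y_0$ as a conjugate point. By the splitting lemma there are coordinates $z=(s,w)\in\R^k\times\R^{n-k}$, centered at $z_0$, in which
\begin{equation}\label{split}
D(z)=\tfrac12|w|^2+Q(s),\qquad Q(s)=O(|s|^3).
\end{equation}
Since $Q\geq0$, we have $Q=Q_4+O(|s|^5)$, where $Q_4\geq 0$ is a homogeneous polynomial of degree four. The pair is quartic if and only if $Q_4(s)>0$ for all $s\neq0$.

For $(x,y,z)$ near $(x_0,y_0,z_0)$ put
\begin{align*}
A&=2c(x_0,z)-2c(x,z)-2c(x_0,z_0)+2c(x,z_0),\\
B&=2c(z,y_0)-2c(z,y)-2c(z_0,y_0)+2c(z_0,y).
\end{align*}
We use $\xi=\partial_zA|_{z=0}$ as coordinates for $x$ and $\eta=\partial_zB|_{z=0}$ as coordinates for $y$, and split them as $(\xi_1,\xi_2),(\eta_1,\eta_2)\in\R^k\times\R^{n-k}$. All midpoints of $(x,y)$ tend to $z_0$ as $(x,y)\to(x_0,y_0)$. Hence, by \eqref{mid},
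\begin{equation}\label{normal}
c(x,y)=2c(x,z_0)+2c(z_0,y)+m(\xi,\eta),
\end{equation}
where
\[
m(\xi,\eta)=\min_z\Phi(\xi,\eta,z),\qquad \Phi(\xi,\eta,z)=D(z)-A(\xi,z)-B(\eta,z).
\]
The minimum is taken over a small neighborhood of $0$, and it is attained at the midpoints of $(x,y)$. By Taylor's formula,
\begin{equation}\label{taylor}
A=\xi\cdot z+\sum_{i,j,l} A_{ijl}(\xi,z)\,\xi_iz_jz_l,\qquad B=\eta\cdot z+\sum_{i,j,l} B_{ijl}(\eta,z)\,\eta_iz_jz_l,
\end{equation}
with smooth coefficients; in this formula the indices denote scalar components.

The map $\alpha(z)=\partial_\xi A(0,z)$ is an invertible affine function of $\log_{x_0}z$. By \eqref{taylor} it has the form
\begin{equation}\label{alpha}
\alpha(s,w)=\Bigl(s+O(|z|^2),\ w+a(s)+O(|s|^3+|z||w|)\Bigr),
\end{equation}
where $a:\R^k\to\R^{n-k}$ is a quadratic map. Let $b$ be the quadratic map obtained in the same way from $B$.

For a small parameter $\sigma>0$, the \emph{rescaled coordinates} of $z$, $x$ and $y$ are
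\[
(s/\sigma,\ w/\sigma^2),\qquad(\xi_1/\sigma^3,\ \xi_2/\sigma^2),\qquad(\eta_1/\sigma^3,\ \eta_2/\sigma^2).
\]
For points depending on $\sigma$, we call the limit of these coordinates as $\sigma\to0$ the \emph{rescaled limit}.

\begin{Lemma}\label{blowup}
Suppose that $x$ and $y$ have rescaled limits $\hat\xi$ and $\hat\eta$, and that the quadratic form $-\hat\xi_2\cdot a-\hat\eta_2\cdot b$ is positive definite. Let
\begin{align*}
\Phi_0(s,w)={}&\tfrac12|w|^2+Q_4(s)-(\hat\xi_1+\hat\eta_1)\cdot s-(\hat\xi_2+\hat\eta_2)\cdot w\\
&-\hat\xi_2\cdot a(s)-\hat\eta_2\cdot b(s).
\end{align*}
Then $\sigma^{-4}m(\xi,\eta)\to\min\Phi_0$. If $\Phi_0$ has a single minimum point, this point is the rescaled limit of the midpoints of $(x,y)$.
\end{Lemma}

\begin{proof}
From \eqref{taylor} and \eqref{alpha},
\[
A=\xi_1\cdot s+\xi_2\cdot(w+a(s))+O\bigl(\sigma^3|z|^2+\sigma^2|s|^3+\sigma^2|z||w|\bigr),
\]
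and similarly for $B$. Thus $\sigma^{-4}\Phi(\xi,\eta,(\sigma s,\sigma^2w))\to\Phi_0(s,w)$ locally uniformly. Since $Q\geq0$, for small $z$ and $\sigma$ we also get
\[
\Phi\geq\tfrac14|w|^2+\kappa\sigma^2|s|^2-C\sigma^3|s|-C\sigma^2|w| .
\]
As $\Phi$ vanishes at $z=0$, its minimum points have bounded rescaled coordinates. The lemma follows.
\end{proof}

\begin{Lemma}\label{positive}
Let $p_\sigma\in\Ib(x_0)$ satisfy $\A(p_\sigma)\geq\theta\sigma^2\,\mathrm{Id}$ with $\theta>0$, and suppose that $z_\sigma=\exp_{x_0}(p_\sigma/2)$ has rescaled limit $(0,\omega)$. Then $-\omega\cdot b(s)\geq\kappa\theta|s|^2$, where $\kappa$ depends only on the pair $(x_0,y_0)$ and the coordinates. In particular, there is $\omega_0\in\R^{n-k}$ such that
\[
P:=-\omega_0\cdot b\quad\text{is positive definite.}
\]
\end{Lemma}

\begin{proof}
Let $\eta$ be the coordinates of $\exp_{x_0}p_\sigma$. The equation $\partial_z\Phi(0,\eta,z_\sigma)=0$ reads $\eta=\partial_zD(z_\sigma)+O(|\eta||z_\sigma|)$, so $\eta=(0,\sigma^2\omega)+o(\sigma^2)$. Since $z_\sigma=o(\sigma)$,
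\[
\partial_s^2\Phi(0,\eta,z_\sigma)=-\sigma^2\,\partial_s^2(\omega\cdot b)+o(\sigma^2).
\]
Now $\partial_z^2\Phi(0,\eta,z_\sigma)$ is the form $\A(p_\sigma)$ written in another chart, and this gives the first assertion. By Lemma \ref{index}, it applies to $p_\sigma=(1-\sigma^2)p_0$.
\end{proof}

\section{Regularity assumptions on the manifold}\label{sec:regular}

For $p\in I(x)$, let $H(x,p)$ be the Hessian of $c(\cdot,\exp_xp)$ at $x$.

\begin{Definition}\label{regular}
We say that $M$ is regular if the following two conditions hold.
\begin{enumerate}
\item[(R1)] For each $x$ there is $\kappa_x>0$ such that, for all $p,p'\in\Ib(x)$ and $t\in[0,1]$, the closed ball with center $(1-t)p+tp'$ and radius $\kappa_xt(1-t)|p-p'|^2$ is contained in $\Ib(x)$.
\item[(R2)] There is $C_0\geq0$ such that for all $x\in M$, $p\in I(x)$ and $X,Y\in T_xM$,
\[
-\frac{d^2}{d\epsilon^2}\bigg|_{\epsilon=0}\bigl\langle H(x,p+\epsilon Y)X,X\bigr\rangle\geq-C_0\,|\langle X,Y\rangle|\,|X|\,|Y| .
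\]
\end{enumerate}
\end{Definition}

Condition (R1) says that the injectivity domains are uniformly convex. The left side of (R2) is $2/3$ times the Ma--Trudinger--Wang tensor. For $X\perp Y$, (R2) is the weak form of (A3), which corresponds to condition (AW) in \cite{AGT}.

Figalli, Rifford and Villani \cite{FRV1} prove that every metric on $S^n$ sufficiently close in $C^4$ to the round one satisfies (R1), and satisfies (R2) even with a term $K|X|^2|Y|^2$, $K>0$, added on the right. These metrics are therefore regular and satisfy (A3).

The Jacobian vanishes at conjugate points. The next lemma shows that under (R1) the volume is nevertheless doubling on convex subsets of $\Ib(x)$.

\begin{Lemma}\label{doubling}
Assume \textup{(R1)} and fix $x\in M$. There is $\kappa>0$ such that for all $p\in\Ib(x)$, all $t\in[0,1]$ and all compact $E\subset\Ib(x)$,
\begin{equation}\label{homothety}
\vol\bigl(\exp_x((1-t)p+tE)\bigr)\geq\kappa\, t^{2n}\vol(\exp_xE).
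\end{equation}
If $K\subset\Ib(x)$ is a convex body and $E\subset K$, then
\begin{equation}\label{fraction}
\frac{|E|}{|K|}\geq\kappa\,\frac{\vol(\exp_xE)}{\vol(\exp_xK)}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $p'\in\Ib(x)$, $p_t=(1-t)p+tp'$ and $r=t(1-t)|p-p'|^2$. Since $\A$ is smooth and $\A(p)\geq0$, we have $\A(p_t)\geq t\A(p')-Cr\,\mathrm{Id}$. By (R1) and Lemma \ref{index}, $\A(p_t)\geq\kappa r\,\mathrm{Id}$. A convex combination of these inequalities gives $\A(p_t)\geq\kappa t\A(p')$, and therefore
\[
\Jac(p_t)\geq\kappa t^n\Jac(p').
\]
As $\vol(\exp_xE)=\int_E\Jac$, integration in $p'$ gives \eqref{homothety}. Next take $t=\frac12$, let $p'$ maximize $\Jac$ on $K$, and integrate in $p\in K$. We obtain $\vol(\exp_xK)\geq\kappa|K|\max_K\Jac$, which implies \eqref{fraction}.
\end{proof}

\section{Local to Global}\label{sec:global}

In this section $M$ is regular. The first result is a quantitative version of Loeper's maximum principle, the counterpart of \cite[Theorem 4.1]{AGT}. The computation is that of Kim and McCann \cite{KM1}; see \cite{FV,FRV2} for its use across the cut locus, and \cite{GK} for quantitative statements of this kind. We include the proof because we need the constant to be uniform.

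\begin{Theorem}\label{mountain}
Let $x,\bar x\in M$, let $p_t$, $0\leq t\leq1$, be an affinely parametrized segment in $\Ib(\bar x)$, and put $y_t=\exp_{\bar x}p_t$ and $G(t)=c(\bar x,y_t)-c(x,y_t)$. Then for $0<t_1<t_2\leq1$,
\begin{equation}\label{qq}
\frac{G(t_1)-G(0)}{t_1}\leq C\,\frac{\bigl(G(t_2)-G(t_1)\bigr)_+}{t_2-t_1},
\end{equation}
where $C$ depends only on $M$. In particular, $G\leq\max\{G(0),G(1)\}$.
\end{Theorem}

\begin{proof}
The inequality passes to limits. After shrinking the segment towards $0$ and translating it by a small generic vector, we may assume by Fubini's theorem that $p_t\in I(\bar x)$ for all $t$, and that $(x,y_t)\notin\Cut$ for almost all $t$.

Fix such a value of $t$ and set $y=y_t$, $\bar q=\log_y\bar x$, $q=\log_yx$. By convexity, $q_\tau=\bar q+\tau(q-\bar q)$ lies in $I(y)$ for $0\le\tau\le1$. Keeping $x_\tau=\exp_yq_\tau$ fixed as $t$ varies, let
\[
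\varphi(\tau)=-\partial_t^2c(x_\tau,y_t)=\langle q_\tau,\nabla_t\dot y\rangle-\langle H(y,q_\tau)\dot y,\dot y\rangle .
\]
Then $G''=\varphi(1)-\varphi(0)$ and $G'=\langle q-\bar q,\dot y\rangle$. We have $\varphi'(0)=0$, because $-\nabla_xc(\bar x,y_t)=p_t$ is affine in $t$. By (R2), $\varphi''\geq-C|G'|$. Hence $G''\geq-C|G'|$ almost everywhere.

The function $G=|p_t|^2/2-c(x,y_t)$ is semiconvex, so the same inequality holds in the sense of measures. It follows that $G'(t)>0$ implies $G'(t')\geq e^{-C}G'(t)$ for $t'>t$. If the left side of \eqref{qq} is positive, we apply this at some $t<t_1$ where $G'(t)\geq(G(t_1)-G(0))/t_1$, and obtain \eqref{qq}. The last assertion is the case $t_2=1$.
\end{proof}

We will use \eqref{qq} mostly in the following form.

\begin{Lemma}\label{remez}
Let $K\subset\Ib(\bar x)$ be a convex body and let $G(p)=c(\bar x,\exp_{\bar x}p)-c(x,\exp_{\bar x}p)$. If $E\subset K$ is measurable and $|E|\geq\theta|K|$, then
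\[
\min_KG\geq\inf_EG-\frac C\theta\,\bigl(\sup_EG-\inf_EG\bigr).
\]
\end{Lemma}

\begin{proof}
Use polar coordinates about a minimum point of $G$. There is a segment $p_t$, $0\le t\le1$, from this point to $\partial K$ such that $\int_{\{p_t\in E\}}t^{n-1}dt\geq\theta/n$. Choose $0<t_1<t_2$ with $p_{t_1},p_{t_2}\in E$ and $t_2-t_1\geq\theta/(2n)$, and apply \eqref{qq}.
\end{proof}

Now let $u,v$ be potentials. The next result corresponds to \cite[Theorem 4.2]{AGT}; compare also \cite{Lo,FRV2,O1}.

\begin{Theorem}\label{localglobal}
Let $x\in M$.
\begin{enumerate}
\item[(i)] For each $h\geq0$, the set $\{p\in\Ib(x):\delta(x,\exp_xp)\leq h\}$ is convex.
\item[(ii)] If $u(\exp_xX)\geq u(x)+\langle p,X\rangle+o(|X|)$, then $p\in\Ib(x)$ and $\exp_xp$ is a partner of $x$.
\end{enumerate}
Consequently, every $z\in M$ is a midpoint of some pair of partners.
\end{Theorem}

\begin{proof}
Since $\delta(x,y)=\max_{x'}\bigl(u(x)-u(x')+c(x,y)-c(x',y)\bigr)$, (i) follows from Theorem \ref{mountain}.

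Let $K_0$ be the set in (i) with $h=0$. Given $X$, put $x_t=\exp_x(tX)$ and choose $p_t\in\Ib(x_t)$ leading to a partner of $x_t$. By \eqref{super}, $u(x_t)-u(x)\leq t\langle p_t,\dot x_t\rangle+Ct^2$. As $t\downarrow0$, the vectors $p_t$ accumulate only in $K_0$. Thus the vector $p$ in (ii) satisfies $\langle p,X\rangle\leq\max_{K_0}\langle\cdot,X\rangle$ for every $X$, and so $p\in K_0$.

Finally, given $z$, let $x$ minimize $u+2c(\cdot,z)$ and let $p/2$ be a minimizing velocity from $x$ to $z$. By \eqref{super}, part (ii) applies to $p$.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{An Aleksandrov estimate up to the cut locus}

Let $M$ be regular, let $u,v$ be potentials for densities satisfying \eqref{bounds}, and let $x_0,y_0$ be partners. Put
\[
U(x)=\delta(x,y_0),\quad V(y)=\delta(x_0,y),\quad S_h=\{U\leq h\},\quad S_h^*=\{V\leq h\},
\]
\[
\Delta(x,y)=c(x,y_0)+c(x_0,y)-c(x,y)-c(x_0,y_0).
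\]
Then
\begin{equation}\label{young}
\delta(x,y)=U(x)+V(y)-\Delta(x,y),
\end{equation}
so $\Delta\leq2h$ on $S_h\times S_h^*$. We prove a matching lower bound. In Euclidean space this bound says that sections are balanced about their base point \cite{Ca}. For smooth costs, estimates of this type are in \cite{FKM1,GK}. Here $(x_0,y_0)$ is allowed to lie in $\Cut$.

\begin{Theorem}\label{aleksandrov}
There is $C$, depending only on $M,\Lambda,x_0,y_0$, such that $\Delta\geq-Ch$ on $S_h\times S_h^*$ for all $h>0$.
\end{Theorem}

\begin{proof}
By Theorem \ref{localglobal}, $K^*=\{p\in\Ib(x_0):\exp_{x_0}p\in S^*_h\}$ is a convex body. Let $K'$ be its image under the homothety of ratio $\frac12$ about the center of its John ellipsoid. Every half-space whose boundary meets $K'$ contains a fraction of $K^*$ bounded below in terms of $n$. Let $E$ be the set of all partners of points of $\exp_{x_0}K'$. By \eqref{mass} and \eqref{homothety},
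\begin{equation}\label{Elarge}
\vol(E)\geq\kappa\vol(S_h^*).
\end{equation}

{\bf Step 1.} There is $C_1\geq1$ such that
\begin{equation}\label{Ebound}
E\subset S_{C_1h},\qquad|\Delta|\leq2C_1h\ \text{ on }E\times S_h^*.
\end{equation}
Indeed, let $x$ be a partner of $\exp_{x_0}p'$, with $p'\in K'$, and let $G(p)=\Delta(x,\exp_{x_0}p)$. By \eqref{young}, $G(p')\geq U(x)$, and $G\leq U(x)+h$ on $K^*$. The set $\{G<U(x)\}$ is convex by Theorem \ref{mountain}, and it does not contain $p'$. Hence $G\geq U(x)$ on the part of $K^*$ lying in some open half-space whose boundary contains $p'$. Lemma \ref{remez} gives $G\geq U(x)-C_1h$ on all of $K^*$. Since $\Delta(x,y_0)=0$, we get $U(x)\leq C_1h$, and \eqref{Ebound} follows.

{\bf Step 2.} We claim that
\begin{equation}\label{Ssmall}
\vol(S_{C_1h})\leq C\vol(S_h^*).
\end{equation}
Let $K=\{q\in\Ib(y_0):\exp_{y_0}q\in S_{C_1h}\}$, and fix $q_0\in K$ with $\exp_{y_0}q_0=x_0$. We have $\Delta(x_0,\cdot)=0$, and $\Delta\leq2C_1h$ on $S_{C_1h}\times S_h^*$. By \eqref{qq} there is $\theta>0$, independent of $h$, such that each $x\in\exp_{y_0}((1-\theta)q_0+\theta K)$ satisfies $\Delta(x,\cdot)\leq h/2$ on $S_h^*$. For such an $x$, the set
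\[
Z=\{y:\delta(x,y)\leq\delta(x,y_0)\}=\{y:V(y)\leq\Delta(x,y)\}
\]
contains $y_0$ and does not meet $\{V=h\}$. It is connected by Theorem \ref{localglobal}(i), so $Z\subset S_h^*$. In particular, all partners of $x$ lie in $S^*_h$. Now \eqref{Ssmall} follows from \eqref{mass} and \eqref{homothety}.

{\bf Step 3.} By \eqref{Elarge}, \eqref{Ssmall} and \eqref{fraction}, the set $\{q\in K:\exp_{y_0}q\in E\}$ has measure at least $\kappa|K|$. For $y\in S_h^*$, the function $q\mapsto\Delta(\exp_{y_0}q,y)$ is bounded on this set by $2C_1h$ in absolute value. By Lemma \ref{remez} it is at least $-Ch$ on $K$. Since $S_h\subset\exp_{y_0}K$, the proof is complete.
\end{proof}

\subsection{Pairs that cannot be reached}

\begin{Theorem}\label{necessary}
Let $M$ be regular and let $u,v$ be potentials for densities satisfying \eqref{bounds}. Then every pair of partners $(x_0,y_0)$ is quartic.
\end{Theorem}

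\begin{proof}
{\bf Step 1.} We show that the minimizing geodesic from $x_0$ to $y_0$ is unique. Suppose there are two, with initial velocities $p_0\neq p_1$, and let $q_0\ne q_1$ be the initial velocities of the reversed geodesics. Put
\[
y=\exp_{x_0}\tfrac{p_0+p_1}2,\qquad q_t=q_0+t(q_1-q_0),\qquad x_t=\exp_{y_0}q_t,\qquad X=\dot x_t\big|_{t=0}.
\]
By Theorem \ref{localglobal}(i), $V(y)=U(x_t)=0$. Letting $h\to0$ in Theorem \ref{aleksandrov}, we get $\Delta(x_t,y)\geq0$. By (R1), $(x_0,y)\notin\Cut$. By the Gauss lemma, $c(x_t,y_0)=|q_t|^2/2$ has derivative $-\langle p_0,X\rangle$ at $t=0$. Differentiating $\Delta(x_t,y)$ at $t=0$ we obtain
\begin{equation}\label{two}
\langle p_1-p_0,X\rangle\geq0 .
\end{equation}
On the other hand, by (R1) there is $\tau>0$ such that $q_t+\tau tq_0\in\Ib(y_0)$ for small $t>0$. The curve $\exp_{y_0}(q_t+\tau tq_0)$ has initial velocity $X'=X-\tau p_0$. The initial derivative of $c(\cdot,y_0)$ along it equals $-\langle p_0,X'\rangle$ as before, and it is at most $-\langle p_1,X'\rangle$ by \eqref{super}. Since $|p_0|=|p_1|$,
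\[
\langle p_1-p_0,X\rangle\leq\tau\langle p_1-p_0,p_0\rangle<0,
\]
which contradicts \eqref{two}.

We may now use the normal form of Section \ref{sec:normal}. Assume by contradiction that $Q_4(e)=0$ for a unit vector $e\in\R^k$. We record a consequence of \eqref{alpha}. If two points $z^\pm$ have rescaled limits $(\pm e,\omega)$, then
\begin{equation}\label{chord}
\exp_{x_0}\tfrac12\bigl(\log_{x_0}z^++\log_{x_0}z^-\bigr)\quad\text{has rescaled limit }(0,\omega+a(e)).
\end{equation}

{\bf Step 2.} We claim that the quadratic forms $-a(e)\cdot b$ and $-b(e)\cdot a$ are positive definite. Let $\omega_0$ and $P$ be as in Lemma \ref{positive}. Fix $\epsilon>0$, and let $y^\pm$ be the points with rescaled coordinates $(\pm\epsilon\nabla P(e),\epsilon\omega_0)$. For the pairs $(x_0,y^\pm)$, the function in Lemma \ref{blowup} is
\[
\Phi_0(s,w)=\tfrac12|w-\epsilon\omega_0|^2+Q_4(s)+\epsilon P(s\mp e)+\text{constant}.
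\]
Hence there are minimizing geodesics from $x_0$ to $y^\pm$, with initial velocities $p^\pm$, whose midpoints have rescaled limits $(\pm e,\epsilon\omega_0)$. For small $\sigma$ we have $|p^+-p^-|\geq\kappa\sigma$, with $\kappa$ independent of $\epsilon$. By (R1) and Lemma \ref{index},
\[
\A\bigl(\tfrac12(p^++p^-)\bigr)\geq\kappa\sigma^2\,\mathrm{Id}.
\]
Now \eqref{chord} and Lemma \ref{positive} give $-(\epsilon\omega_0+a(e))\cdot b(s)\geq\kappa|s|^2$. Letting $\epsilon\to0$ proves the claim for the first form. The second follows by exchanging $x_0$ and $y_0$.

{\bf Step 3.} We find points of $S_h$ and $S_h^*$, with $h=O(\sigma^5)$, that have rescaled limits $(0,b(e))$ and $(0,a(e))$. Consider
\[
W(z)=\max_x\,\bigl(u(x_0)-u(x)+2c(x_0,z)-2c(x,z)\bigr).
\]
From $\delta(x,y_0)\geq0=\delta(x_0,y_0)$ and \eqref{mid} we get $W\leq D$. Let $z^\pm=(\pm\sigma e,0)$ and $h=C\sigma^5$, with $C$ so large that $D(z^\pm)\leq h$. Let $z^*$ be the point in \eqref{chord}; its rescaled limit is $(0,a(e))$. By Theorem \ref{mountain}, $W(z^*)\leq h$.

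By Theorem \ref{localglobal}, $z^*$ is a midpoint of a pair of partners $(x',y)$. Then $-u(x')-2c(x',z^*)=v(y)+2c(z^*,y)$, and so
\[
V(y)+\bigl[2c(x_0,z^*)+2c(z^*,y)-c(x_0,y)\bigr]\leq W(z^*)\leq h.
\]
Both terms on the left are nonnegative. Thus $y\in S_h^*$. Moreover, $z_0$ is a midpoint of $x_0$ and of any limit point of $y$ as $\sigma\to0$, so $y\to y_0$. In the normal form, the bound on the bracket reads
\[
\Phi(0,\eta,z^*)\leq m(0,\eta)+C\sigma^5 .
\]
Since $\partial_z^2\Phi$ is bounded, this implies $\partial_z\Phi(0,\eta,z^*)=O(\sigma^{5/2})$. By \eqref{split} and \eqref{taylor} we obtain $\eta=(0,\sigma^2a(e))+o(\sigma^2)$. Therefore $\partial_s^2\Phi(0,\eta,z)=O(\sigma^2)$ for $|z|\le\sigma$. Moving $z^*$ by $\sigma^{3/2}$ in the $s$ variables, we now get $\partial_s\Phi(0,\eta,z^*)=O(\sigma^{7/2})$. As $\partial_s\Phi(0,\eta,z^*)=-\eta_1+o(\sigma^3)$, we conclude that $\eta_1=o(\sigma^3)$.

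Thus $y\in S_h^*$ has rescaled limit $(0,a(e))$. By symmetry there is $x\in S_h$ with rescaled limit $(0,b(e))$.

{\bf Step 4.} By Step 2, Lemma \ref{blowup} applies to the pairs $(x,y_0)$, $(x_0,y)$ and $(x,y)$, and in each case $\Phi_0$ attains its minimum at $s=0$. By \eqref{normal}, $\Delta(x,y)=m(\xi,0)+m(0,\eta)-m(\xi,\eta)$. Hence
\[
\lim_{\sigma\to0}\frac{\Delta(x,y)}{\sigma^4}=-\tfrac12|b(e)|^2-\tfrac12|a(e)|^2+\tfrac12|a(e)+b(e)|^2=a(e)\cdot b(e).
\]
This number is negative by Step 2. But Theorem \ref{aleksandrov} gives $\Delta(x,y)\geq-C\sigma^5$, a contradiction.
\end{proof}

\subsection{Reaching a quartic pair}\label{sec:construction}

In this subsection $M$ is an arbitrary closed manifold. We first build two barriers with the scaling found above.

\begin{Lemma}\label{barrier}
Let $(x_0,y_0)$ be quartic. There are $\bar u,\bar v\in C^1(M)$ and a constant $L$ such that
\[
\tilde c(x,y):=\bar u(x)+\bar v(y)+c(x,y)\geq0,\qquad\tilde c(x_0,y_0)=0,
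\]
and such that the maps $F(x)=\exp_x\nabla\bar u(x)$ and $F^*(y)=\exp_y\nabla\bar v(y)$ satisfy $F(x_0)=y_0$ and
\[
\vol(F(E))\leq L\vol(E),\qquad \vol(F^*(E))\leq L\vol(E)
\]
for all Borel sets $E$.
\end{Lemma}

\begin{proof}
By \eqref{quartic} the minimizing geodesic is unique, so the normal form applies. Let
\[
N(\xi)=\bigl(|\xi_1|^4+|\xi_2|^6\bigr)^{1/12},\qquad \|z\|=|s|+|w|^{1/2}.
\]
The function $N^4$ is smooth away from $0$, and it is $C^1$ with zero gradient at $0$. Near the origin we have $D\geq\kappa\|z\|^4$. By \eqref{taylor},
\[
|A|\leq C\bigl(N(\xi)^3\|z\|+N(\xi)^2\|z\|^2\bigr),
\]
and likewise for $B$. Young's inequality gives
\begin{equation}\label{mlower}
m(\xi,\eta)\geq-C\bigl(N(\xi)^4+N(\eta)^4\bigr).
\end{equation}
Let $u_0\in C^\infty(M)$ equal $-2c(\cdot,z_0)$ near $x_0$. Let $u_1$ be smooth and positive on $M\setminus\{x_0\}$ and equal to $N(\xi)^4$ near $x_0$. Define $v_0,v_1$ in the same way at $y_0$, and put $\bar u=u_0+Ru_1$, $\bar v=v_0+Rv_1$. If $R$ is large, then $\tilde c\geq0$ in a fixed neighborhood of $(x_0,y_0)$, by \eqref{normal} and \eqref{mlower}. Outside this neighborhood $u_1(x)+v_1(y)$ has a positive lower bound, so $\tilde c\ge0$ there too for large $R$. Clearly $\tilde c(x_0,y_0)=0$, and $F(x_0)=y_0$ because $\nabla\bar u(x_0)=p_0$.

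The map $F$ is smooth on $M\setminus\{x_0\}$. By the area formula, it remains to bound its Jacobian near $x_0$; the proof for $F^*$ is the same. Say that a function $f$ of $\xi$ has \emph{order} $j$ if, near $0$,
\[
|f|\leq CN^j,\qquad|\partial_{\xi_1}f|\leq CN^{j-3},\qquad|\partial_{\xi_2}f|\leq CN^{j-2}.
\]
Orders add under multiplication, and a smooth function of quantities of positive order has order $0$. The two blocks of $\xi$ have orders $(3,2)$. By homogeneity, the blocks of $\lambda=R\,\partial_\xi N^4$ have orders $(1,2)$.

The point $z=\exp_x(\nabla\bar u(x)/2)$ is determined by $\partial_\xi A(\xi,z)=\lambda$. By \eqref{taylor}, $z-\lambda$ is quadratic in $\lambda$ with coefficients smooth in $(\xi,\lambda)$. Hence the blocks $(s,w)$ of $z$ have orders $(1,2)$.

The coordinates $\eta$ of $F(x)$ are determined by $\partial_z\Phi(\xi,\eta,z)=0$, that is, by
\[
\partial_zB(\eta,z)=\zeta:=(\nabla Q(s),w)-\partial_zA(\xi,z).
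\]
Here $\nabla Q$ is cubic in $s$, and $\partial_zA-\xi$ is bilinear in $(\xi,z)$, both with smooth coefficients. So the blocks of $\zeta$ have orders $(3,2)$. Again by \eqref{taylor}, $\eta-\zeta$ is bilinear in $(\zeta,z)$ with smooth coefficients, and the blocks of $\eta$ have orders $(3,2)$ as well. Therefore
\[
\frac{\partial\eta}{\partial\xi}=\begin{pmatrix}O(1)&O(N)\\O(N^{-1})&O(1)\end{pmatrix},
\]
and the determinant of this matrix is bounded.
\end{proof}

We now transport the volume onto itself, allowing extra mass to be created at prices given by the barriers. The point at infinity used for this is borrowed from the theory of partial transport \cite{CM}.

\begin{Theorem}\label{sufficient}
On any closed Riemannian manifold, every quartic pair is attainable.
\end{Theorem}

\begin{proof}
Let $\tilde c$ be as in Lemma \ref{barrier}. Add an isolated point $*$ to $M$, and set
\[
\tilde c(*,y)=\min_{x\in M}\tilde c(x,y),\qquad\tilde c(x,*)=\min_{y\in M}\tilde c(x,y),\qquad\tilde c(*,*)=0 .
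\]
Let $\mathbf x(y)$ and $\mathbf y(x)$ be Borel selections of minimum points. By \eqref{super},
\begin{equation}\label{foc}
\text{if $x$ minimizes $\tilde c(\cdot,y)$ on $M$, then $y=F(x)$.}
\end{equation}
Hence $\mathbf x^{-1}(E)\subset F(E)$, and $\mathbf x_\#\vol\leq L\vol$. Likewise $\mathbf y_\#\vol\leq L\vol$.

Let $\hat\pi$ be an optimal plan for $\tilde c$ on $M\cup\{*\}$, with both marginals equal to $\vol+2\vol(M)\delta_*$. By duality there are continuous functions $\varphi,\psi$ with $\varphi(x)+\psi(y)\leq\tilde c(x,y)$, and with equality on the support of $\hat\pi$. This support contains $(*,*)$, so we may assume that $\varphi(*)=\psi(*)=0$. Then
\begin{equation}\label{obstacle}
\varphi(x)\leq\tilde c(x,*),\qquad\psi(y)\leq\tilde c(*,y).
\end{equation}
For each $x\in M$ there is $y\in M\cup\{*\}$ with $\varphi(x)=\tilde c(x,y)-\psi(y)$, and the right side is nonnegative by \eqref{obstacle}. Thus $\varphi\geq0$, and similarly $\psi\geq0$.

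Let $\mu(E)=\hat\pi(E\times\{*\})$ and $\nu(E)=\hat\pi(\{*\}\times E)$ for $E\subset M$. Both measures are at most $\vol$. Define
\[
\pi=\hat\pi|_{M\times M}+(\mathrm{id},\mathbf y)_\#\mu+(\mathbf x,\mathrm{id})_\#\nu .
\]
The marginals of $\pi$ are $\vol+\mathbf x_\#\nu$ and $\vol+\mathbf y_\#\mu$, so their densities lie between $1$ and $1+L$. For $y$ in the support of $\nu$,
\[
\varphi(\mathbf x(y))+\psi(y)\geq\psi(y)=\tilde c(\mathbf x(y),y),
\]
and the analogous inequality holds for $\mu$. Therefore $\varphi+\psi=\tilde c$ on the support of $\pi$. It follows that $\pi$ is optimal between its marginals for $\tilde c$, and hence for $c$.

Finally, choose $y$ with $(x_0,y)$ in the support of $\pi$. By \eqref{obstacle}, $\varphi(x_0)\leq\tilde c(x_0,y_0)=0$, and so $\tilde c(x_0,y)=\psi(y)\leq\tilde c(*,y)$. By \eqref{foc}, $y=F(x_0)=y_0$.
\end{proof}

\subsection{The stay-away property}

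We give the space of metrics the $C^\infty$ topology. A metric is called \emph{focal} if it has a minimizing geodesic whose endpoints are conjugate along it.

\begin{Theorem}\label{main}
\begin{enumerate}
\item[(a)] Let $M$ be regular. A pair is attainable if and only if it is quartic, and $M$ has the stay-away property if and only if $\Cut$ contains no quartic pair.
\item[(b)] On any closed manifold there is an open set of metrics, whose closure contains every focal metric, for which some pair in $\Cut$ is attainable.
\item[(c)] The stay-away property fails for an open and dense set of metrics on $S^2$, and for an open and dense subset of the strictly $\frac14$-pinched metrics on $S^n$, $n\geq2$. In particular, it fails for metrics that satisfy \textup{(A3)} and are arbitrarily close to the round one.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) The first statement is Theorems \ref{necessary} and \ref{sufficient}. It shows that a quartic pair in $\Cut$ violates the stay-away property. Conversely, suppose that the property fails for some $\Lambda$. Then there are densities satisfying \eqref{bounds}, with potentials $u_j,v_j$, and partners $(x_j,y_j)$ converging to a pair in $\Cut$. Along a subsequence, the densities converge weakly$^*$, the plans converge weakly, and the normalized potentials converge uniformly. The limits are potentials for densities satisfying \eqref{bounds}, and the limit pair is a pair of partners. It is quartic by Theorem \ref{necessary}.

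(b) Combine Theorem \ref{sufficient} with Theorem \ref{generic} below.

(c) Every real analytic metric on $S^2$ is focal \cite{My}, and these metrics are dense. On a simply connected, strictly $\frac14$-pinched manifold the injectivity radius equals the conjugate radius, by a theorem of Klingenberg; see \cite{AM}. Such a metric is therefore focal. Now apply (b). The last assertion follows from the result of \cite{FRV1} recalled in Section \ref{sec:regular}.
\end{proof}

We remark that the densities in Theorem \ref{sufficient} can be approximated by smooth ones satisfying \eqref{bounds} with a fixed $\Lambda$. By uniqueness, the optimal plans converge, and so their supports approach $(x_0,y_0)$. Hence, for the metrics in (b) and (c), the distance to the cut locus cannot be estimated in terms of $\Lambda$ even among smooth densities.

\section{Appendix}

Here we show that quartic cut pairs exist and persist under perturbation.

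\begin{Theorem}\label{generic}
Every focal metric $g$ is a limit of metrics $g_\epsilon$ such that all metrics in a neighborhood of $g_\epsilon$ have a quartic pair in $\Cut$.
\end{Theorem}

\begin{proof}
Let $\gamma:[0,1]\to M$ be a minimizing geodesic from $x_0$ to $y_0$, and let $J\neq0$ be a Jacobi field along $\gamma$ vanishing at both ends. Then $J\perp\dot\gamma$, and $J$ has no other zeros. Put $z_0=\gamma(\frac12)$.

{\bf Step 1.} We construct $g_\epsilon$. Near $z_0$ choose coordinates $(t,r,r')\in\R\times\R\times\R^{n-2}$ in which $\gamma$ is the $t$-axis and $J=\partial_r$ along $\gamma$. Let $\vartheta$ be a cutoff function supported in this chart, with $0\le\vartheta\le1$ and $\vartheta=1$ near $z_0$. Let $\chi_0\geq0$ be a smooth function that vanishes exactly on $\gamma([0,1])$, and to infinite order there. Set
\[
\chi=\vartheta\,(r^4+|r'|^2)+(1-\vartheta)\chi_0,\qquad g_\epsilon=(1+\epsilon\chi)g .
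\]
The $g_\epsilon$-energy of a curve $\beta$ is its $g$-energy plus $\frac\epsilon2\int\chi(\beta)|\dot\beta|^2$. Thus $\gamma$ is the only $g_\epsilon$-minimizing geodesic from $x_0$ to $y_0$.

The null space of the new index form consists of the $g$-Jacobi fields $Y$ that vanish at both ends and satisfy $\nabla^2\chi(Y,Y)=0$ along $\gamma$. It contains $J$. Any such $Y$ is orthogonal to $\dot\gamma$, so near $t=\frac12$ it equals $fJ$ for a scalar function $f$. The identity $\langle Y',J\rangle=\langle Y,J'\rangle$ gives $f'=0$. Hence $(x_0,y_0)$ is a conjugate pair for $g_\epsilon$, with $k=1$.

Use the normal form for $g_\epsilon$. The broken $g_\epsilon$-geodesics from $x_0$ to $y_0$ through the points $(s,0)$ form a smooth variation of $\gamma$, whose variation field is a nonzero multiple of $J$. On them $\chi\geq\kappa s^4$ for $t$ near $\frac12$, and their $g$-energy is at least that of $\gamma$. Therefore $Q(s)\geq\kappa\epsilon s^4$, and the pair is quartic.

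{\bf Step 2.} We show that this situation is stable. For the metric $g_\epsilon$, let $\Psi(\eta,s)$ be the minimum of $\Phi(0,\eta,(s,w))$ over small $w$. This is a smooth function, with $\Psi(0,s)=Q(s)$ and $\partial_\eta\Psi(0,s)=-\partial_\eta B(0,(s,0))$. Let $\omega_0$ and $P$ be as in Lemma \ref{positive}, and restrict $\eta$ to the plane $\{(\eta_1,\tau\omega_0)\}$. The map
\[
(\eta_1,\tau,s)\mapsto(\partial_s\Psi,\ \partial_s^2\Psi,\ \partial_s^3\Psi)
\]
vanishes at the origin. Its Jacobian matrix there is triangular, with diagonal entries $-1$, $2P(1)$ and $Q^{(4)}(0)$, all of which are nonzero.

Let $g'$ be close to $g_\epsilon$, with cost $c'$. Then $c'$ is uniformly close to the cost of $g_\epsilon$, and is close to it in $C^\infty$ near $(x_0,z_0)$ and $(z_0,y_0)$. In the same coordinates, define $\Psi'$ by minimizing $2c'(x_0,z)+2c'(z,y)$ over small $w$. By the inverse function theorem, there are $y'$ near $y_0$ and $s'$ near $0$ at which the first three $s$-derivatives of $\Psi'$ vanish. Also, $\partial_s^4\Psi'\geq\kappa$ on a fixed interval.

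It follows that $2c'(x_0,\cdot)+2c'(\cdot,y')$ has a degenerate minimum with quartic growth on a fixed neighborhood of $z_0$. Outside this neighborhood it exceeds that minimum by a fixed amount. Thus $(x_0,y')$ is a quartic pair for $g'$, and it is a conjugate pair, so it lies in $\Cut$.
\end{proof}

\end{document}
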